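\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{qst}[theorem]{Question}

\newcommand{\mch}{\mathcal{H}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ldim}{\operatorname{Ldim}}
\newcommand{\vc}{\operatorname{VC}}
\newcommand{\MB}{\operatorname{MB}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\Good}{\operatorname{Good}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rstr}{\upharpoonright}

\numberwithin{equation}{section}

\title[The price of simple predictors]{The price of simple predictors \\ for Littlestone classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

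\begin{document}

\begin{abstract}
A class of Littlestone dimension $L$ can be learned online with $L$ mistakes, provided the learner may predict with arbitrary functions. Can it be learned with polynomially many mistakes by predictors from a class of polynomial dimension? We prove that in general it cannot, and we determine the tradeoff between the two resources. Up to factors polynomial in $L$, a deterministic learner allowed $K$ mistakes needs predictors of dimension $2^L/K$ in the worst case, and this dimension always suffices. The result holds for both VC and Littlestone dimension, for every $K$ between a constant multiple of $L$ and $2^L$.
\end{abstract}

\setcounter{tocdepth}{1}

\maketitle

\section{Introduction}

One may ask two things of an online learner. It should rarely be wrong, and its guesses should not be much more complicated than the truth. The first demand is well understood: by a theorem of Littlestone \cite{littlestone}, the best mistake bound for a class $\mch$ is its Littlestone dimension $L$. For the second, one cannot insist that the guesses belong to $\mch$, since there may then be no finite mistake bound at all. The natural substitute is to ask that they come from a class $\mcg$ whose dimension is comparable to that of $\mch$.

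Two theorems mark the ends of what has been known. Chase and Freitag \cite{cf} showed that $\mcg$ can be taken to have Littlestone dimension $L$, if one accepts $(L+1)^L$ mistakes. Hanneke, Livni and Moran \cite{hlm} achieved $O(L)$ mistakes using majority votes of members of $\mch$. Their number of voters is proportional to the dual VC dimension, and the resulting bound on the dimension of $\mcg$ is exponential in $L$. This leaves open whether the number of mistakes and the dimension of the predictors can be polynomial at the same time.

We settle this question, and the whole range between the two ends. Let $D(L,K)$ be the least $D$ such that every class of Littlestone dimension at most $L$ has a deterministic learner which makes at most $K$ mistakes and whose predictors form a class of Littlestone dimension at most $D$ (see \ref{d:tradeoff}). We prove that for an absolute constant $C$,
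\[ \frac{2^{L-1}}{K+1} ~\leq~ D(L,K) ~\leq~ C L^4\, \frac{2^L}{K} \qquad \mbox{ whenever } 225L \leq K \leq 2^L. \]
The lower bound holds already for the VC dimension of the predictors, and makes no assumption on their form. Thus when $K$ is polynomial in $L$, dimension $2^{L-O(\log L)}$ is necessary, and the theorem of \cite{hlm} is optimal up to polynomial factors among all deterministic learners. We are not aware of any earlier superlinear lower bound. At the other end, we show that for each fixed $\eta>0$, predictors of dimension $O(L)$ allow $O(L^2(2+\eta)^L)$ mistakes, and that the base $2$ cannot be lowered. The results are collected in Theorem \ref{t:main}.

Both bounds go through a static question: how complicated must a class be in order to extend all partial functions which are locally consistent with $\mch$? The lower bound uses the product Ramsey theorem and minimal transversals. The upper bound uses good sets from stable regularity, sampling, and the minimax theorem.

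\tableofcontents

\section{Notation}

\begin{itemize}
\item A \emph{class} over a set $X$ is a set of functions from $X$ to $\{0,1\}$. Neither $X$ nor the class need be finite.
\item For a class $V$, $x \in X$ and $y \in \{0,1\}$, let $V_{x,y} = \{ h \in V : h(x) = y \}$.
\item A \emph{partial function} maps a subset of $X$ to $\{0,1\}$. A \emph{completion} of it is an extension to all of $X$.
\item A \emph{weighted set} of $\mch$ is a finitely supported probability measure on $\mch$.
\item A class is \emph{closed} if it is closed in the product topology of $\{0,1\}^X$.
\item $[n] = \{1, \dots, n\}$, and $\log$ is to base $2$. The constants implicit in $O(\cdot)$ are absolute.
\end{itemize}

\section{Preliminaries: trees, votes, Ramsey} \label{s:prelim}

Here we state the standard results which the proofs use. Readers who know them can go on to \S \ref{s:defn}.

\begin{defn}
A class $\mch$ \emph{shatters} $Y \subseteq X$ if every function $Y \to \{0,1\}$ has a completion in $\mch$. A \emph{tree of height $T$} assigns a point $x_\tau \in X$ to each binary sequence $\tau$ of length less than $T$. A function $h$ \emph{realizes} the branch $y = (y_0, \dots, y_{T-1})$ if $h(x_{y \rstr j}) = y_j$ for all $j<T$, and $\mch$ \emph{shatters} the tree if each branch is realized by a member of $\mch$. Then $\vc(\mch)$ is the supremum of the sizes of shattered finite sets, and $\ldim(\mch)$ is the supremum of the heights of shattered trees. We put $\ldim(\emptyset) = -1$.
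\end{defn}

Always $\vc \leq \ldim$. Since a tree has finitely many nodes, a class and its closure have the same Littlestone dimension.

\begin{conv}
Throughout, $L \geq 1$ is an integer and $\mch$ is a nonempty class with $\ldim(\mch) \leq L$.
\end{conv}

For nonempty $V \subseteq \mch$, the classes $V_{x,0}$ and $V_{x,1}$ cannot both have the dimension of $V$. This gives Littlestone's prediction rule.

\begin{fact}[\cite{littlestone}] \label{f:soa}
For each nonempty $V \subseteq \mch$ there is $\sigma_V : X \to \{0,1\}$ such that $\ldim(V_{x,y}) < \ldim(V)$ whenever $y \neq \sigma_V(x)$.
\end{fact}

Any $h \in \mch$ can be recovered along a sequence of points from the at most $L$ times at which this rule must be overruled. This yields the following count.

\begin{fact}[Ben-David, P\'al, Shalev-Shwartz \cite{bps}] \label{f:experts}
Given a tree of height $T \geq L$, there is a set of at most $(eT/L)^L$ functions $\xi$ from binary sequences of length less than $T$ to $\{0,1\}$, called \emph{experts}, with the following property. For each $h \in \mch$ and each branch $y$, some expert $\xi$ satisfies $\xi(y \rstr j) = h(x_{y \rstr j})$ for all $j<T$.
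\end{fact}

The next statement is the Vapnik--Chervonenkis sampling theorem \cite{vc} applied to the dual class, whose VC dimension is less than $2^{r+1}$ by Assouad \cite{assouad}. Its use to shorten majority votes is due to Moran and Yehudayoff \cite{my}.

\begin{fact} \label{f:sampling}
There is an absolute integer constant $c_0$ such that the following holds. Let $r \geq 0$ be an integer, let $\mu$ be a weighted set whose support has VC dimension at most $r$, and let $p = c_0 2^r$. Then there are $h_1, \dots, h_p$ in the support, not necessarily distinct, such that for all $x \in X$,
\[ \left| \frac{|\{ i : h_i(x) = 1\}|}{p} - \mu\{ h : h(x) = 1\} \right| \leq \frac{1}{8}. \]
\end{fact}

\begin{fact}[Product Ramsey theorem, see \cite{grs}, \S 5.1] \label{f:ramsey}
For all positive integers $N$ and $m$ there is $q$ such that for every coloring of $\binom{[q]}{2}^N$ with $m$ colors, there are three-element sets $Z_1, \dots, Z_N \subseteq [q]$ for which $\binom{Z_1}{2} \times \cdots \times \binom{Z_N}{2}$ is monochromatic.
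\end{fact}

\section{Definition of the tradeoff} \label{s:defn}

A deterministic learner, having seen some labeled examples, is prepared to answer any next question $x$. So at each moment it determines a function on $X$, whether or not it ever writes that function down. We measure the complexity of these functions.

\begin{defn}
A \emph{learner} assigns to each finite sequence of examples $(x,y) \in X \times \{0,1\}$ a function from $X$ to $\{0,1\}$, its \emph{predictor}. It makes a \emph{mistake} on an example $(x,y)$ if the predictor $g$ assigned to the preceding examples has $g(x) \neq y$.

Let $\MB(\mch, \mcg)$ be the least $K$ for which some learner, on every finite sequence labeled by a member of $\mch$, uses only predictors from $\mcg$ and makes at most $K$ mistakes. If there is no such $K$, let $\MB(\mch,\mcg) = \infty$.
\end{defn}

This is also the measure of cost in Angluin's model of equivalence queries \cite{angluin}, where the learner proposes some $g \in \mcg$ and, unless $g$ is the target, receives a point on which $g$ is wrong.

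\begin{defn} \label{d:tradeoff}
$D(L,K)$ is the least $D$, if there is one, such that for every $\mch$ with $\ldim(\mch) \leq L$ there is a class $\mcg$ with $\ldim(\mcg) \leq D$ and $\MB(\mch,\mcg) \leq K$. Otherwise $D(L,K) = \infty$.
\end{defn}

A partial function can be close to $\mch$ in two senses.

\begin{defn} Let $f$ be a partial function.
\begin{enumerate}
\item $f$ is \emph{$k$-realizable} in $\mch$ if each restriction of $f$ to at most $k$ points has a completion in $\mch$.
\item $f$ is an \emph{$\eps$-vote} of $\mch$ if there is a weighted set $\mu$ of $\mch$ such that
\[ \mu\{ h : h(x) \neq f(x) \} \leq \eps \quad \mbox{ for every } x \in \dom(f). \]
\end{enumerate}
\end{defn}

The link with learning is a well-known observation, which underlies the strong consistency dimension of \cite{bcgs}.

\begin{claim} \label{c:adversary}
If $\MB(\mch,\mcg) \leq K$, then every partial function which is $(K+1)$-realizable in $\mch$ has a completion in $\mcg$.
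\end{claim}

\begin{proof}
Suppose $f$ has none. For $K+1$ rounds, present an example $(x,f(x))$ on which the current predictor is wrong. Each sequence so produced is labeled by a member of $\mch$, so each predictor lies in $\mcg$ and such an example exists. This forces $K+1$ mistakes.
\end{proof}

It matters that $f$ is partial. The \emph{total} $(L+1)$-realizable functions form a class of Littlestone dimension at most $L$, because a branch of a tree of height $L+1$ involves at most $L+1$ points (see \cite{cf}, and \cite{mmm} for what survives at smaller values of $k$). We will see that the partial ones behave very differently.

\section{Few mistakes force large dimension} \label{s:lower}

\begin{theorem} \label{t:lower}
Let $N = 2^{L-1}$. There is a class $\mch_N$ over a finite set, with $\ldim(\mch_N) \leq L$, such that for every $k \geq 1$ the following holds. If $\mcg$ contains a completion of every partial function which is $k$-realizable in $\mch_N$, then
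\[ \vc(\mcg) \geq N/k. \]
In particular, $\MB(\mch_N, \mcg) \leq K$ implies $\vc(\mcg) \geq 2^{L-1}/(K+1)$.
\end{theorem}

Lower bounds for completing other families of partial functions have been obtained from communication complexity \cite{ahhm} and from topology \cite{bhhlt}. Our argument uses Ramsey's theorem to make arbitrary completions homogeneous, as was done for private learners of thresholds in \cite{almm}. We first describe the class, and then prove three claims.

\begin{defn} \label{d:class}
Let $q$ be given by Fact $\ref{f:ramsey}$ for $N$ and $m = 2^{2^N}$, and let $X = [q]^N$. Let $\mch_N = \{ h_{i,a} : i \in [N], a \in [q] \}$, where $h_{i,a}(x) = 1$ if and only if $x_i = a$.

For $v, x \in X$ let $A(v,x) = \{ i \in [N] : v_i = x_i \}$. For an integer $0 \leq s < N$, define
\[ f_{v,s}(x) = \begin{cases} 1 & \mbox{ if } |A(v,x)| \geq N-s, \\ 0 & \mbox{ if } A(v,x) = \emptyset, \\ \mbox{undefined} & \mbox{ otherwise.} \end{cases} \]
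\end{defn}

\begin{claim} \label{c:basic}
$\ldim(\mch_N) \leq L$. Moreover, at each point of its domain, $f_{v,s}$ disagrees with at most $s$ of the $N$ functions $h_{i,v_i}$. Hence it is $k$-realizable whenever $ks<N$.
\end{claim}

\begin{proof}
Predict $0$ until the first mistake, say at $x$. The target is then one of the $N$ functions $h_{i,x_i}$. Following the majority of the remaining candidates costs at most $\log N = L-1$ further mistakes. Since a shattered tree of height $T$ forces $T$ mistakes, $\ldim(\mch_N) \leq L$.

Where $f_{v,s}$ is $0$, all the $h_{i,v_i}$ are $0$. Where it is $1$, all but at most $s$ of them are $1$. So $k$ points rule out at most $ks$ of these functions.
\end{proof}

For the next two claims, fix $s<N$ and suppose that for every $v \in X$ we are given a completion $g_v$ of $f_{v,s}$. We show first that on a suitable grid, $g_v(x)$ depends only on the set of coordinates where $x$ and $v$ agree.

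\begin{claim} \label{c:canonical}
There are $a_i < b_i < c_i$ in $[q]$, for $i \in [N]$, and a function $\varphi$ from subsets of $[N]$ to $\{0,1\}$, such that:
\begin{enumerate}
\item $g_v(x) = \varphi(A(v,x))$ whenever $v_i \in \{a_i, b_i\}$ and $x_i \in \{b_i, c_i\}$ for all $i$;
\item $\varphi(\emptyset) = 0$, and $\varphi(A) = 1$ whenever $|A| \geq N-s$.
\end{enumerate}
\end{claim}

\begin{proof}
Regard an element of $\binom{[q]}{2}^N$ as a pair $(v,w)$ of points of $X$ with $v_i < w_i$ for all $i$. For $A \subseteq [N]$, let $z(v,w,A)$ be the point which equals $v$ on $A$ and equals $w$ elsewhere. Color $(v,w)$ by the function
\[ A \mapsto g_v(z(v,w,A)). \]
There are at most $2^{2^N}$ colors. Let $Z_i = \{ a_i < b_i < c_i \}$ be given by Fact \ref{f:ramsey}, and let $\varphi$ be the common color. Since $z(v,w,A)$ agrees with $v$ exactly on $A$ and $g_v$ extends $f_{v,s}$, we have (2).

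Given $v, x$ as in (1), we have $x_i \geq v_i$ for all $i$. Put $w_i = x_i$ if $x_i > v_i$, and $w_i = c_i$ otherwise. Then $v_i<w_i$ are elements of $Z_i$, so $(v,w)$ has color $\varphi$. As $x = z(v,w,A(v,x))$, we have (1).
\end{proof}

Nothing is known about $\varphi$ on sets of intermediate size, and it need not be monotone. However, at a minimal set with value $1$, removing any element changes the value. We look for many such sets, each with an element which belongs to none of the others. These elements will act as independent switches.

\begin{claim} \label{c:shatter}
The class $\{ g_v : v \in X \}$ shatters a set of at least $s+1$ points.
\end{claim}

\begin{proof}
Let $\mce$ be the family of inclusion-minimal sets $E$ with $\varphi(E) = 1$. Its members are nonempty, so $[N]$ meets all of them. Let $I \subseteq [N]$ be inclusion-minimal among the sets meeting every member of $\mce$.

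If $|I| \leq s$, then $\varphi([N] \setminus I) = 1$, so $[N] \setminus I$ contains a member of $\mce$, which is impossible. Hence $|I| \geq s+1$. For each $j \in I$, the set $I \setminus \{j\}$ misses some $E_j \in \mce$, and therefore
\[ E_j \cap I = \{ j \}. \]
For $j \in I$ and $J \subseteq I$, define points $x^j, v^J \in X$ by
\[ x^j_i = \begin{cases} b_i & \mbox{ if } i \in E_j, \\ c_i & \mbox{ otherwise,} \end{cases}
\qquad\qquad
v^J_i = \begin{cases} a_i & \mbox{ if } i \in I \setminus J, \\ b_i & \mbox{ otherwise.} \end{cases} \]
Then $A(v^J, x^j) = E_j \setminus (I \setminus J)$. This set is $E_j$ if $j \in J$, and $E_j \setminus \{j\}$ if $j \notin J$. By Claim \ref{c:canonical}(1) and the minimality of $E_j$,
\[ g_{v^J}(x^j) = 1 \iff j \in J. \]
So the points $x^j$ for $j \in I$ are distinct and form a shattered set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}]
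Let $s = \lceil N/k \rceil - 1$, so that $0 \leq s < N$ and $ks<N$. By Claim \ref{c:basic}, every $f_{v,s}$ is $k$-realizable, and so has a completion $g_v \in \mcg$. By Claim \ref{c:shatter}, $\vc(\mcg) \geq s+1 \geq N/k$. The last assertion follows from Claim \ref{c:adversary}.
\end{proof}

Recall from \cite{bhmz} that $\mcg$ has \emph{dual Helly number} at most $k$ if every finite partial function which is $k$-realizable in $\mcg$ has a completion in $\mcg$. This number governs proper learning \cite{bhmz, hlm}, so one might hope to make it small by enlarging the class a little. The theorem rules this out.\footnote{For enlargements which are extremal classes, an exponential obstruction was proved in \cite{cchmy}.}

\begin{cor} \label{c:helly}
If $\mcg \supseteq \mch_N$ has dual Helly number at most $k$, where $k \geq 1$, then $k \cdot \vc(\mcg) \geq 2^{L-1}$.
\end{cor}

\begin{proof}
A partial function which is $k$-realizable in $\mch_N$ is $k$-realizable in $\mcg$. Since $X$ is finite, it has a completion in $\mcg$, and Theorem \ref{t:lower} applies.
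\end{proof}

When each predictor is shown to the teacher, as with equivalence queries, randomization does not help either.

\begin{cor} \label{c:random}
Suppose $\vc(\mcg) \leq s$, where $1 \leq s < N$. For every randomized algorithm making equivalence queries from $\mcg$, there are a target in $\mch_N$ and a rule for choosing counterexamples such that, with probability at least $1/2$, the first $\lfloor N/(2s) \rfloor$ queries all fail.
\end{cor}

\begin{proof}
By Claim \ref{c:shatter}, some $f = f_{v,s}$ has no completion in $\mcg$. For each $g \in \mcg$ fix $x_g \in \dom(f)$ with $g(x_g) \neq f(x_g)$. The teacher answers the query $g$ with $x_g$ whenever the target agrees with $f$ at $x_g$, and otherwise gives any correct answer.

Fix the random choices of the algorithm, and consider the run in which each of the first $\lfloor N/(2s) \rfloor$ queries $g$ is answered with $x_g$. By Claim \ref{c:basic}, at least half of the functions $h_{i,v_i}$ agree with $f$ on all these points, and for such a target this is the actual run. Averaging over $i$ gives the required target.
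\end{proof}

\section{Completing partial votes} \label{s:completion}

We turn to the upper bound. This section shows that the more nearly unanimous a partial vote is, the simpler its completion can be.

\begin{theorem} \label{t:completion}
Let $0 \leq t \leq L$ be an integer, let $0 < \gamma \leq 1/4$, and let $0<\eps \leq \frac{1}{4}(\frac{1}{2} - \gamma)^t$. There is a closed class $\mcg$ which contains a completion of every $\eps$-vote of $\mch$ and satisfies
\[ \ldim(\mcg) = O\Big( L\gamma^{-2} \log(1/\gamma) + L\,(L-t+1)\,2^{L-t} \Big). \]
\end{theorem}

The class $\mcg$ is built from two kinds of majority vote. In the first there may be any number of voters, but no outcome is close. In the second outcomes may be close, but there are few voters.

\begin{defn}
Let $\Good_\gamma(\mch)$ be the class of total functions which are $(\frac{1}{2} - \gamma)$-votes of $\mch$. Let $\Maj_p(\mch)$ be the class of functions $g$ for which there are $h_1, \dots, h_p \in \mch$ such that $g(x) = 1$ if and only if more than $p/2$ of the values $h_i(x)$ are $1$.
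\end{defn}

The members of $\Good_\gamma(\mch)$ are the majority opinions of weighted good sets, in the sense of Malliaris, Medrano Mart\'in del Campo and Moran \cite{mmm}. To find a good set we use the splitting argument of Malliaris and Shelah \cite{ms}, but we interrupt it after $t$ steps. Each step roughly doubles the error and lowers the dimension by one. Lowering the dimension by one halves the number of voters required by Fact \ref{f:sampling}. This exchange of one factor of $2$ for another is the source of the tradeoff.

\begin{claim} \label{c:split}
With $t, \gamma, \eps$ as in the theorem and $p = c_0 2^{L-t}$, every $\eps$-vote $f$ of $\mch$ has a completion in $\Good_\gamma(\mch) \cup \Maj_p(\mch)$.
\end{claim}

\begin{proof}
Write $\alpha = \frac{1}{2} - \gamma$. We try to choose weighted sets $\mu_0, \dots, \mu_t$, with supports $V_0, \dots, V_t$, such that
\begin{equation} \label{e:split}
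\ldim(V_j) \leq L-j \quad \mbox{ and } \quad \mu_j\{ h : h(x) \neq f(x) \} \leq \eps \alpha^{-j} \mbox{ for all } x \in \dom(f).
\end{equation}
Note that $\eps\alpha^{-j} \leq 1/4$ for $j \leq t$. Let $\mu_0$ witness that $f$ is an $\eps$-vote. Suppose that $\mu_j$ has been chosen and $j<t$.

Suppose first that at every $x \in X$ one of the two labels has $\mu_j$-weight at most $\alpha$. Let $g(x)$ be the other label. Then $g \in \Good_\gamma(\mch)$. For $x \in \dom(f)$ the label $f(x)$ has weight at least $3/4$, so $g$ extends $f$ and we are finished.

Otherwise there is $x \in X$ at which both labels have weight greater than $\alpha$. By Fact \ref{f:soa}, there is $y$ with $\ldim((V_j)_{x,y}) < \ldim(V_j)$. Let $\mu_{j+1}$ be $\mu_j$ conditioned on $(V_j)_{x,y}$. Since $\mu_{j+1} \leq \mu_j/\alpha$, condition (\ref{e:split}) holds for $j+1$.

If we reach $\mu_t$, then $\vc(V_t) \leq L-t$. Take $h_1, \dots, h_p$ from Fact \ref{f:sampling}. At each $x \in \dom(f)$, the fraction of them which disagree with $f$ is at most $\frac{1}{4} + \frac{1}{8} < \frac{1}{2}$. So their majority vote extends $f$.
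\end{proof}

The bound for $\Maj_p$ in the next claim is known \cite{abms, ggkm}. We include it because one count handles both kinds of vote.

\begin{claim} \label{c:dimension}
For $0<\gamma \leq 1/4$ and $p \geq 1$,
\[ \ldim\big(\Good_\gamma(\mch) \cup \Maj_p(\mch)\big) = O\big( L\gamma^{-2}\log(1/\gamma) + Lp\log(2p) \big). \]
\end{claim}

\begin{proof}
Suppose the union shatters a tree of height $T \geq L$. Take the experts of Fact \ref{f:experts}, and let $n \leq (eT/L)^L$ be their number.

If a branch $y$ is realized in $\Maj_p(\mch)$, there are experts $\xi_1, \dots, \xi_p$ such that each $y_j$ is the majority vote of the values $\xi_i(y \rstr j)$. These experts determine $y$, by induction on $j$. So there are at most $n^p$ such branches.

If $y$ is realized in $\Good_\gamma(\mch)$, then by averaging over the witnessing weighted set, some $h \in \mch$ satisfies $h(x_{y \rstr j}) = y_j$ for at least $(\frac{1}{2}+\gamma)T$ values of $j$. Hence some expert $\xi$ satisfies $\xi(y \rstr j) = y_j$ for that many values of $j$. For fixed $\xi$ and uniformly random $y$, the events $\xi(y \rstr j) = y_j$ are independent and have probability $1/2$. By Hoeffding's inequality, the fraction of such branches is at most $n e^{-2\gamma^2 T}$.

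Every branch is of one of these two kinds, so
\[ 1 \leq n^p 2^{-T} + n e^{-2\gamma^2 T}. \]
One of the two terms is at least $1/2$. Writing $u = T/L$, we obtain
\[ u \leq p \log(eu) + 1 \quad \mbox{ or } \quad 2\gamma^2 u \leq \ln(eu) + 1. \]
In the first case $u = O(p \log(2p))$, and in the second $u = O(\gamma^{-2}\log(1/\gamma))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:completion}]
Let $p = c_0 2^{L-t}$, let $\mcg$ be the closure of $\Good_\gamma(\mch) \cup \Maj_p(\mch)$, and apply Claims \ref{c:split} and \ref{c:dimension}.
\end{proof}

\section{From completions to learners} \label{s:learner}

Claim \ref{c:adversary} obtained completions from a learner. We now go in the other direction. The method is the weighting of subclasses used in \cite{hlm}; we give a full proof of the version we need.

\begin{theorem} \label{t:learner}
Let $0<\eps \leq 1/4$, and let $\mcg$ be a closed class containing a completion of every $\eps$-vote of $\mch$. Then
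\[ \MB(\mch,\mcg) \leq \frac{8L}{\eps} \ln \frac{4}{\eps}. \]
\end{theorem}

The learner keeps a finite list of pairs $(V,w)$, where $V \subseteq \mch$ is nonempty and $w>0$. It begins with the single pair $(\mch,1)$. Write $W$ for the sum of the weights on the list, and put $\beta = \eps/4$. The list determines a partial function $f$, its \emph{consensus}:
\[ f(x) = y \iff \mbox{ the pairs with $\sigma_V(x) \neq y$ have total weight at most $\beta W$.} \]
This is well defined because $\beta<1/2$. If the consensus has a completion in $\mcg$, the learner will predict with it. If it has none, the next claim lets the learner make progress without reading any input.

\begin{claim} \label{c:minimax}
If a partial function $f$ has no completion in $\mcg$, there is a finitely supported probability measure $\nu$ on $\dom(f)$ such that $\nu\{ x : h(x) \neq f(x) \} > \eps$ for every $h \in \mch$.
\end{claim}

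\begin{proof}
The class $\mcg$ is compact and nonempty. So there is a finite nonempty $Y \subseteq \dom(f)$ such that $f \rstr Y$ has no completion in $\mcg$, and hence is not an $\eps$-vote. Consider the finite game in which one player chooses the restriction to $Y$ of some $h \in \mch$, the other chooses $x \in Y$, and the first pays $1$ if $h(x) \neq f(x)$. Its value exceeds $\eps$, and von Neumann's minimax theorem supplies $\nu$.
\end{proof}

The list is updated in one of two ways. In both, pairs with an empty class are discarded.

\begin{enumerate}
\item[(A)] \emph{The consensus has a completion $g \in \mcg$.} Predict with $g$ until a mistake occurs, say on $(x,y)$. Then replace each pair $(V,w)$ having $\sigma_V(x) \neq y$ by $(V_{x,y}, w/2)$.
\item[(B)] \emph{The consensus $f$ has no completion in $\mcg$.} Take $\nu$ from Claim \ref{c:minimax}. Replace each pair $(V,w)$ having $\nu\{ x : \sigma_V(x) \neq f(x) \} \leq \eps/2$ by the pairs
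\[ \big( V_{x,\,1-\sigma_V(x)},\ w\,\nu(x)/2 \big), \quad \mbox{ for $x$ in the support of $\nu$.} \]
\end{enumerate}

\begin{claim} \label{c:decrease}
Each update multiplies $W$ by at most $1-\eps/8$.
\end{claim}

\begin{proof}
In (A), $g$ extends $f$ and $g(x) \neq y$, so $f(x)$ is either undefined or different from $y$. Thus the replaced pairs have total weight more than $\beta W$, and at least $\beta W/2 = \eps W/8$ is lost.

In (B), by the definition of $f$, the weighted average over the list of $\nu\{ x : \sigma_V(x) \neq f(x) \}$ is at most $\beta = \eps/4$. By Markov's inequality the replaced pairs have total weight at least $W/2$, so at least $W/4$ is lost.
\end{proof}

\begin{claim} \label{c:potential}
As long as the examples are labeled by some $h \in \mch$, we have $W \geq \beta^L$.
\end{claim}

\begin{proof}
Let $\Psi$ be the sum of $w\beta^{\ldim(V)}$ over the pairs $(V,w)$ on the list with $h \in V$. Then $\Psi \leq W$, and initially $\Psi \geq \beta^L$. It suffices to show that $\Psi$ never decreases.

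Suppose a pair $(V,w)$ with $h \in V$ is replaced. By Fact \ref{f:soa}, each new class has smaller dimension than $V$. So it is enough to check that the new pairs whose classes contain $h$ have total weight at least $\beta w$. In (A) we have $h \in V_{x,y}$, and this weight is $w/2$. In (B),
\[ \nu\{ x : h(x) \neq \sigma_V(x) \} \geq \nu\{ x : h(x) \neq f(x) \} - \nu\{ x : \sigma_V(x) \neq f(x) \} > \eps/2, \]
so this weight is more than $w\eps/4 = \beta w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:learner}]
On examples labeled by a member of $\mch$, Claims \ref{c:decrease} and \ref{c:potential} show that after $m$ updates
\[ \beta^L \leq W \leq e^{-m\eps/8}. \]
So the list is never empty, and $m \leq (8L/\eps)\ln(4/\eps)$. In particular, (B) cannot repeat forever, so the learner always arrives at a predictor in $\mcg$. Each mistake causes an update, which gives the bound.
\end{proof}

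\section{Conclusions for Littlestone classes} \label{s:conclusions}

\begin{theorem} \label{t:main}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item[(a)] For all $L \geq 1$ and $K \geq 0$, $D(L,K) \geq 2^{L-1}/(K+1)$.
\item[(b)] If $225L \leq K \leq 2^L$, then $D(L,K) \leq CL^4\,2^L/K$.
\item[(c)] If $0<\eta \leq 1$ and $K \geq 128L^2(2+\eta)^L$, then $D(L,K) \leq CL\eta^{-2}\log(2/\eta)$.
\end{enumerate}
All three statements remain true if the predictors are measured by VC dimension in place of Littlestone dimension.
\end{theorem}

\begin{proof}
Part (a), for VC dimension, is Theorem \ref{t:lower}. Since $\vc \leq \ldim$, it remains to prove (b) and (c) for Littlestone dimension.

For (b), let $t$ be the largest integer in $\{0, \dots, L\}$ with $45L(t+5)2^t \leq K$. It exists because $K \geq 225L$, and $t<L$ because $K \leq 2^L$. Put $\gamma = 1/(4t+4)$ and $\eps = 2^{-t-3}$. Then
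\[ (\tfrac{1}{2}-\gamma)^t \geq 2^{-t}(1-2\gamma t) \geq 2^{-t-1} = 4\eps, \]
so Theorem \ref{t:completion} applies and gives a class $\mcg$. By Theorem \ref{t:learner},
\[ \MB(\mch,\mcg) \leq 64L\,2^t\,(t+5)\ln 2 \leq 45L(t+5)2^t \leq K. \]
By the maximality of $t$ we have $K < 90L(t+6)2^t \leq 540L^2 2^t$, and so $2^{L-t} \leq 540L^2\,2^L/K$. Therefore
\[ \ldim(\mcg) = O\big( L^3\log(2L) + L^2\,2^{L-t} \big) = O\big( L^4\,2^L/K \big). \]

For (c), take $t = L$, $\gamma = \eta/(4+2\eta)$ and $\eps = \frac{1}{4}(2+\eta)^{-L}$. Then $\frac{1}{2} - \gamma = 1/(2+\eta)$ and $\eta/6 \leq \gamma \leq 1/6$. Theorem \ref{t:completion} gives a class $\mcg$ of dimension $O(L\eta^{-2}\log(2/\eta))$, and Theorem \ref{t:learner} gives
\[ \MB(\mch,\mcg) \leq 32L(2+\eta)^L(\ln 16 + L\ln 3) \leq 128L^2(2+\eta)^L. \qedhere \]
\end{proof}

The static question of the introduction has the same answer.

\begin{cor}
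Let $225L < k \leq 2^L$. For every $\mch$, the partial functions which are $k$-realizable in $\mch$ have completions in one class of Littlestone dimension $O(L^4\,2^L/k)$. For $\mch = \mch_N$, any class containing such completions has VC dimension at least $2^{L-1}/k$.
\end{cor}

\begin{proof}
Apply Theorem \ref{t:main}(b) with $K = k-1$ and then Claim \ref{c:adversary}. The second statement is Theorem \ref{t:lower}.
\end{proof}

\begin{rmk}
Our lower bounds do not concern randomized learners whose current predictor is hidden from the adversary. In that model nearly optimal regret is possible with predictors from $\mch$ itself \cite{hlm}.
\end{rmk}

\section{Examples}

\subsection{Singletons}
Let $\mch$ consist of the indicator functions of the points of an infinite set. Then $\ldim(\mch) = 1$. The zero function is $k$-realizable for every $k$ and does not belong to $\mch$, so $\MB(\mch,\mch) = \infty$ by Claim \ref{c:adversary}. Adding this one function, which is the majority vote of any three distinct members, brings the mistake bound down to $1$ and does not change the dimension. The class $\mch_N$ is a union of $N$ classes of this kind (on finite sets), one for each coordinate, and Theorem \ref{t:lower} says that the union has no comparably cheap repair.

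\subsection{The tradeoff on $\mch_N$}
On the class of Definition \ref{d:class} one can see the exchange directly. Predict $0$ until the first mistake, which leaves $N$ candidates. Divide them into $\lceil N/s \rceil$ blocks of size at most $s$. Work through the blocks in turn, always following the majority of the surviving candidates in the current block. Each block costs at most $1+\log s$ mistakes. So votes of at most $s$ members suffice for $1+\lceil N/s \rceil(1+\log s)$ mistakes.

\subsection{Membership queries}
The lower bound disappears if the learner may also ask for the label of a point of its choice. For $\mch_N$, an equivalence query with the zero function returns a point $x$ such that the target is some $h_{i,x_i}$. Altering $x$ on half of the candidate coordinates and asking for its label halves the set of candidates. So $L-1$ membership queries identify the target.

\section{Open questions}

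Theorem \ref{t:main} determines $D(L,K)$ up to a factor $O(L^4)$ in the stated range. We have not tried to optimize this factor or the constant $225$.

\begin{qst}
What is the exact order of $D(L,K)$ for $225L \leq K \leq 2^L$?
\end{qst}

Our upper bound says nothing about learners very close to Littlestone's optimum.

\begin{qst}
Is $D(L,L)$ finite for every $L$? If not, for which constants $c$ is $D(L,\lceil cL \rceil)$ always finite?
\end{qst}

If the dimension of the predictors may not exceed $L$ at all, the worst-case number of mistakes lies between $2^{L-1}/L - 1$, by Theorem \ref{t:lower}, and $(L+1)^L$, by \cite{cf}.

\begin{qst}
Do $2^{O(L)}$ mistakes suffice in this case?
\end{qst}

Finally, a class may have VC dimension $d$ much smaller than $L$.

\begin{qst}
In terms of $d$ and $L$, how many mistakes are needed if the predictors must have VC dimension polynomial in $d$?
\end{qst}

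\end{document}
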